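\documentclass{amsart}
\usepackage{amssymb,mathrsfs,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\let\phi=\varphi
\newcommand{\cat}[1]{\textbf{\textup{#1}}}
\newcommand{\GSp}{\cat{$\bm G$-Spectra}}
\newcommand{\GPerm}{\cat{$\bm G$-PermCat}}
\newcommand{\GPar}{\cat{$\bm G$-ParSumCat}}
\newcommand{\GSym}{\cat{$\bm G$-SymMonCat}}
\newcommand{\K}{\mathbf K}
\newcommand{\T}{\mathbf T}
\newcommand{\free}{\mathbf P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathscr A}
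\newcommand{\C}{\mathscr C}
\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\maps}{maps}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title[An inverse to $G$-global algebraic $K$-theory]{An inverse to $\bm G$-global algebraic $\bm K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lenz's theorem that, for every discrete group $G$, connective $G$-global stable homotopy theory is a localization both of symmetric monoidal categories and of parsummable categories with $G$-action. In both cases we write down a homotopy inverse to $G$-global algebraic $K$-theory: it sends a spectrum $Y$ to a Grothendieck construction on the free objects whose $K$-theory maps to $Y$. The global and the equivariant Thomason theorems follow.
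\end{abstract}
\maketitle

\section*{Introduction}
\emph{Algebraic $K$-theory} turns a small symmetric monoidal category into a connective spectrum. Thomason \cite{Tho95} showed that this functor identifies the homotopy category of connective spectra with a localization of the category of symmetric monoidal categories, and Mandell \cite{Man10} later found a second proof.

There are two well-known ways to bring finite groups into the construction: Shimakawa's \emph{equivariant algebraic $K$-theory} \cite{Shi89}, and Schwede's \emph{global algebraic $K$-theory} \cite{Sch22}, whose inputs are the so-called \emph{parsummable categories}. Lenz \cite{Len25} combined them into \emph{$G$-global algebraic $K$-theory}. This is a functor $\K$, defined for any discrete group $G$, with values in the category $\GSp^{\ge0}$ of $G$-globally connective symmetric spectra with $G$-action.

\subsection*{The $\bm G$-global Thomason Theorem}
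The purpose of this note is to give a simpler proof of the main result \cite[Theorem~A]{Len25}, in the following form:

\begin{introthm}\label{thm:A}
Let $G$ be any discrete group, and let $\C$ be the category $\GSym$, $\GPerm$, or $\GPar$ of small symmetric monoidal, permutative, or parsummable categories with $G$-action. Then
\[
\K\colon\C\to\GSp^{\ge0}
\]
is a homotopy equivalence with respect to the $G$-global weak equivalences and their preimages under $\K$. In particular, $\K$ exhibits the quasi-category of connective $G$-global stable homotopy types as a quasi-localization of $\C$.
\end{introthm}

The case $G=1$ is the global Thomason theorem \cite[Theorem~B]{Len25}. The same homotopy inverse also yields the equivariant one \cite[Theorem~C]{Len25}:

\begin{introthm}\label{thm:B}
For finite $G$, Shimakawa's equivariant algebraic $K$-theory exhibits the quasi-category of connective genuine $G$-spectra as a quasi-localization of $\GSym$.
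\end{introthm}

\subsection*{Strategy}
The original proof compares a chain of models. It passes from permutative to parsummable categories and on to parsummable simplicial sets \cite{Len21,Len23}, from there to several kinds of special $G$-global $\Gamma$-spaces by means of a Wirthm\"uller isomorphism, and finally to spectra by a $G$-global delooping theorem. We use none of these comparisons, and no unstable $G$-global homotopy theory. Instead we prove three facts, in which $\phi\colon H\to G$ denotes a homomorphism from a finite group.
\begin{enumerate}
\item The fixed point spectrum $F^\phi\K C$ is the group completion of the nerve of a fixed point category $C^\phi$.
\item The $n$-simplices of this nerve are corepresented by a free object $P_n$ (in the parsummable case, by a cofiltered system of these), and $\K P_n$ corepresents $\Omega^\infty F^\phi$.
\item Any homotopy colimit of spectra $\K a$, with $a$ running through a diagram of free objects, is naturally the $K$-theory of an object of $\C$.
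\end{enumerate}
Given $Y$, let $a$ run through the free objects equipped with a map $\K a\to Y$. Then (2) and the Yoneda Lemma give
\[
\colim_{\K a\to Y}\N(a^\phi)\simeq\colim_{[n]\in\Delta^{\mathrm{op}}}\Map(\K P_n,Y)\simeq\Omega^\infty F^\phi Y.
\]
By (1), the colimit of the $\K a$ is therefore the connective cover of $Y$, and (3) lifts this colimit to $\C$.

The difficulty in (3) is that categorical homotopy fixed points do not in general commute with Grothendieck constructions, even up to weak equivalence. They do commute if the indexing category has quotients by finite group actions, because the comparison functor then has a left adjoint (Lemma~\ref{lemma:key}). Such quotients can be arranged by subdividing.

\subsection*{Related work}
The construction in (3) is a version of Thomason's homotopy colimit of permutative categories \cite{Tho82}, which was used for non-equivariant realization theorems in \cite{Tho95} and by Fiedorowicz, Stelzer, and Vogt \cite{FSV13}. Related Grothendieck constructions appear in \cite{Man10}, in Arakawa's extension \cite{Ara25} of Mandell's argument, and in \cite{Len23}. The colimit displayed above is a canonical homotopy colimit in the sense of Dugger \cite{Dug01}.

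Facts (1) and (2) are not new. They go back to Schwede \cite{Sch22} for $G=1$ and to Lenz \cite{Len25} in general. Likewise, the one model structure that we construct is due to Hausmann \cite{Hau19} for $G=1$ and to Lenz in general. We prove all three from results about a single finite group, adapting arguments of Schwede and Hausmann. This matters most for (2), which in \cite{Len25} is deduced from the comparison of models. Our contribution is the equivariant analysis in (3), together with the observation that (1)--(3) suffice.

We know of no other proof of Theorem~\ref{thm:A}. The parametrized approach of \cite{Len25b} uses the results of \cite{Len25} as input, and the realization theorem of Calle, Chan, and P\'eroux \cite{CCP23} concerns a different $K$-theory functor for a finite group. We do not reprove the other comparisons of \cite{Len25}, such as those before group completion.

\subsection*{Outline}
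Section~\ref{sec:reminder} contains the definitions and the results that we quote. Section~\ref{sec:model} constructs the model structure. We prove (1) and (2) in Section~\ref{sec:free}, (3) in Section~\ref{sec:hocolim}, and the theorems in Section~\ref{sec:proof}.

\subsection*{Conventions}
Throughout, $G$ is a discrete group, $H$ and $L$ are finite groups, and $\phi$ is a homomorphism $H\to G$. We write $\hocolim$ for the Bousfield--Kan construction, and $\colim$ for colimits in quasi-categories such as those of spaces, of spectra, or the quasi-category $\CMon$ of special $\Gamma$-spaces. A functor between categories with weak equivalences is a \emph{homotopy equivalence} if it is homotopical and has a homotopical inverse up to natural zig-zags of weak equivalences. It then induces an equivalence of quasi-localizations.

\section{A reminder on spectra and $K$-theory}\label{sec:reminder}
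\subsection{Equivariant and $\bm G$-global spectra}
A \emph{$G$-spectrum} is a symmetric spectrum of simplicial sets, indexed on finite sets, with a $G$-action. If a group acts on both $Y$ and $A$, it acts diagonally on $Y(A)$. Evaluation at $A$ is corepresented by the spectrum $\bm\Sigma(A,-)$, where $\bm\Sigma(A,B)=\bigvee_{i\colon A\hookrightarrow B}S^{B\smallsetminus i(A)}$. The adjoint structure map $Y(A)\to\Omega^BY(A\amalg B)$ is corepresented by a map
\[
\lambda_{A,B}\colon\bm\Sigma(A\amalg B,-)\wedge S^B\to\bm\Sigma(A,-).
\]
We use the following facts about $H$-spectra from \cite{Hau17}.
\begin{enumerate}
\item[(S1)] In the \emph{projective level model structure}, $f$ is a weak equivalence or fibration if $f(A)^L$ is one for all $L\subset H$ and all finite $L$-sets $A$. The \emph{$H$-stable equivalences} are the weak equivalences of a stable simplicial Bousfield localization of it, whose fibrant objects are the level fibrant $H$-$\Omega$-spectra \cite[Theorem~4.8]{Hau17}. In particular, $\lambda_{A,B}$ is an $H$-stable equivalence for all finite $H$-sets $A,B$.
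\item[(S2)] Maps inducing isomorphisms on the na\"ive equivariant homotopy groups of all subgroups are $H$-stable equivalences \cite[Theorem~3.36]{Hau17}. By cofinality this includes the \emph{eventual equivalences}, by which we mean the maps $f$ such that $f(A)$ is an $H$-weak equivalence for every finite $H$-set $A$ with a free orbit.
\item[(S3)] Stable equivalences are preserved by wedges, filtered colimits, smashing with pointed $H$-simplicial sets, and restriction and induction along injective homomorphisms. Pushouts along levelwise injections are homotopy pushouts, and $\hocolim$ computes homotopy colimits. See \cite[Sections~4--5]{Hau17}; no cofibrancy is needed, as all these constructions preserve level equivalences.
\end{enumerate}

\begin{defi}
A map $f$ of $G$-spectra is a \emph{$G$-global weak equivalence} if $\phi^*f$ is an $H$-stable equivalence for every $\phi\colon H\to G$. We write $F^\phi Y$ for the derived $H$-fixed point spectrum of $\phi^*Y$, and call $Y$ \emph{connective} if all $F^\phi Y$ are.
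\end{defi}

The functors $F^\phi$ preserve homotopy colimits, and they jointly detect $G$-global weak equivalences.

\subsection{$\bm\Gamma$-spaces}
A \emph{$\Gamma$-$H$-space} $X$ is a functor from finite pointed sets to $H$-simplicial sets with $X(0^+)=*$. It is \emph{special} if the Segal map $X(S_+)\to X(1^+)^S$ is an $H$-weak equivalence for every finite $H$-set $S$. We evaluate $X$ on the spheres $S^A$ degreewise and take diagonals, obtaining an $H$-spectrum $X(\Sph)$.

\begin{thm}[Segal, Shimakawa]\label{thm:shimakawa}
Let $X$ be a special $\Gamma$-$H$-space. Then the derived $H$-fixed point spectrum of $X(\Sph)$ is the connective spectrum $X^H(\Sph)$, and $X(1^+)^H\to\Omega^\infty X^H(\Sph)$ is a group completion in $\CMon$, naturally in $X$.
\end{thm}
\begin{proof}
The spectrum $X(\Sph)$ is a positive $H$-$\Omega$-spectrum by \cite[Theorem~B]{Shi89}, see also \cite[Theorem~B.65]{Sch18}. Its derived fixed points can therefore be computed levelwise on non-empty trivial $H$-sets. The rest is Segal's theorem \cite{Seg74} for the special $\Gamma$-space $X^H$.
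\end{proof}

\subsection{$\bm G$-global algebraic $\bm K$-theory}
Let $\M$ be the monoid of self-injections of $\omega=\{0,1,\dots\}$. We write $ES$ for the indiscrete category on a set $S$, and also for its nerve. Choose a bijection $\kappa_U\colon U\to\omega$ for each countably infinite set $U$. If $E\M$ acts on $X$, then $X[U]$ denotes $X$, regarded as an enriched functor of $U$ by letting $u\colon U\hookrightarrow U'$ act as $\kappa_{U'}u\kappa_U^{-1}$. Any two $H$-equivariant injections $U\to U'$ induce $H$-homotopic maps $X[U]\to X[U']$.

For a finite set $A$, the set $\omega^A$ of functions is functorial in injections through extension by zero. If $A$ is an $H$-set with a free orbit, then every subgroup of $H$ is the stabilizer of infinitely many elements of $\omega^A$, so every countable $H$-set embeds into $\omega^A$. We write $\U_H$ for $\omega^A$ when $A$ is the regular $H$-set $H$.

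An object $x$ of an $E\M$-category is \emph{supported} on a finite set $V\subset\omega$ if it is fixed by all $u\in\M$ that fix $V$ pointwise. The category is \emph{tame} if each object is supported on some finite set. There is then a smallest such set $\supp(x)$, and $\supp(u.x)=u(\supp x)$. Moreover, $u.x$ and the structure isomorphism $u_\circ\colon x\to u.x$ depend only on the restriction of $u$ to $\supp(x)$ \cite[Proposition~2.13]{Sch22}. The \emph{box product} $C\boxtimes D\subset C\times D$ of tame $E\M$-categories is the full subcategory of disjointly supported pairs. A \emph{parsummable category} is a commutative monoid for $\boxtimes$, so $\boxtimes$ is the coproduct of parsummable categories.

Morphisms, and hence $G$-actions, are strict symmetric monoidal in $\GPerm$ and strong symmetric monoidal in $\GSym$. In the intermediate category $\GSym^0$ they are strong and strictly unital.

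\begin{constr}[{\cite[Section~4.1]{Len25}}]
We associate to $C$ a $\Gamma$-space $\gamma C$ with commuting actions of $E\M$ and $G$:
\[
\gamma C(S_+)=\begin{cases}
\N(C^{\boxtimes S})&\text{for }C\in\GPar,\\
\N\Fun(E\M,\Gamma C(S_+))&\text{for }C\in\GSym^0.
\end{cases}
\]
In the first case the structure maps are given by summation. In the second case $E\M$ acts by right multiplication on itself, and $\Gamma C(S_+)$ is the category of systems $(x_T)_{T\subset S}$ in $C$ with $x_\varnothing=\bm1$ and coherent isomorphisms $x_{T\sqcup T'}\cong x_T\otimes x_{T'}$. Here $\Gamma C(1^+)\cong C$, and the Segal functors $\Gamma C(S_+)\to C^S$ are equivalences \cite[Lemma~2.2]{SS79}.

For any $\Gamma$-space $X$ with such actions, we define a $G$-spectrum by
\[
X\langle\Sph\rangle(A)=X[\omega^A](S^A)\quad(A\neq\varnothing),\qquad X\langle\Sph\rangle(\varnothing)=*.
\]
Its structure maps combine the assembly maps with extension by zero. Finally, $\K C=(\gamma C)\langle\Sph\rangle$. (The definition in \cite{Len25} has a larger simplicial set in level $\varnothing$, which makes no difference by (S2).)
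\end{constr}

\begin{lemma}\label{lemma:borel}
Let $U$ be a countably infinite faithful $H$-set. Then $\N\Fun(E\M,-)[U]$ sends $H$-equivariant functors that are equivalences of underlying categories to $H$-weak equivalences. Consequently, $\N\Fun(E\M,-)\langle\Sph\rangle$ sends levelwise underlying equivalences of $\Gamma$-$G$-categories to $G$-global weak equivalences.
\end{lemma}
\begin{proof}
We have $\Fun(E\M,C)[U]\cong\Fun(E\Inj(U,\omega),C)$, and $H$ acts freely on $\Inj(U,\omega)$. The fixed points of any subgroup are therefore categorical homotopy fixed points, which are invariant under underlying equivalences \cite[Corollary~3.7]{Mer17}. For the second claim, apply the first with $U=\omega^A$ in each simplicial degree of $S^A$. This shows that the map becomes an eventual equivalence after restriction along any $\phi$.
\end{proof}

\begin{rk}\label{rk:strictification}
Classical strictification \cite{May74} is a functor $C\mapsto C^{\mathrm{str}}$ from $\GSym$ to $\GPerm$, together with a natural strong monoidal equivalence $\iota\colon C\to C^{\mathrm{str}}$. It is used to extend $\K$ to $\GSym$. Let $C'$ be the category of triples $(x,w,\iota x\cong w)$ with the componentwise monoidal structure. The functor $C\mapsto C'$ preserves $\GPerm$ and $\GSym^0$, and the projections $C\leftarrow C'\to C^{\mathrm{str}}$ are natural strict monoidal equivalences. Hence the inclusions
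\[
\GPerm\subset\GSym^0\subset\GSym
\]
are homotopy equivalences with respect to the underlying equivalences, which $\K$ inverts by Lemma~\ref{lemma:borel}. Of these three categories it thus suffices to treat the first.
\end{rk}

From now on, $\C$ is either $\GPerm$ (the \emph{permutative case}) or $\GPar$ (the \emph{parsummable case}). Let $\mathscr V$ be the category of small $G$-categories or of tame $E\M$-$G$-categories, respectively. For $X\in\mathscr V$ we define an $E\M$-$G$-category $\overline X$, and we recall the free functor $\free\colon\mathscr V\to\C$:
\begin{align*}
\overline X&=\Fun(E\M,X),&\free X&=\textstyle\coprod_{n\ge0}E\Sigma_n\times_{\Sigma_n}X^n&&\text{(permutative case)},\\
\overline X&=X,&\free X&=\textstyle\coprod_{n\ge0}X^{\boxtimes n}/\Sigma_n&&\text{(parsummable case)}.
\end{align*}
Since $E\M$ is contractible, $X\mapsto\N\overline X$ preserves coproducts and quotients by free group actions. For $C\in\C$ we put
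\[
C^\phi=\overline C[\U_H]^H,
\]
where $H$ acts diagonally through $\U_H$ and $\phi$. Thus $\N(C^\phi)=\gamma C[\U_H](1^+)^H$.

\section{The $G$-global model structure}\label{sec:model}
Write $\phi_!=G_+\wedge_H-$ for the left adjoint of $\phi^*$, and set
\[
\Sph_\phi=\phi_!\big(\bm\Sigma(H,-)\wedge S^H\big).
\]
A map $\Sph_\phi\to Y$ is the same as an $H$-map $S^H\to(\phi^*Y)(H)$, and so represents a class in $\pi_0F^\phi Y$. We write $\maps$ for simplicial mapping spaces of $G$-spectra, and $\Map$ for mapping spaces in the quasi-localization $\GSp^\infty$ at the $G$-global weak equivalences.

\begin{prop}\label{prop:model}
The $G$-global weak equivalences are part of a combinatorial simplicial model structure on $\GSp$. Moreover, there is a natural equivalence $\Map(\Sph_\phi,Y)\simeq\Omega^\infty F^\phi Y$ that sends a map $\Sph_\phi\to Y$ to the class it represents.
\end{prop}

The proof rests on the next lemma, which we will use twice more in Section~\ref{sec:free}. In \cite[Section~3.1]{Len25} it is a consequence of the model structure; here we prove it first. We call an action on a spectrum \emph{free} if it is levelwise free away from the base point.

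\begin{lemma}\label{lemma:quotient}
Let $f\colon X\to X'$ be a $(G\times H)$-global weak equivalence, where $H$ acts freely on $X$ and $X'$. Then $f/H$ is a $G$-global weak equivalence. In particular, $\phi_!$ sends $H$-global weak equivalences between free $H$-spectra to $G$-global weak equivalences.
\end{lemma}
\begin{proof}
Restrict along a homomorphism $L\to G$. Let $Z$ be an $H$-free $(L\times H)$-simplicial set with $Z^\Lambda\simeq*$ for all subgroups $\Lambda$ with $\Lambda\cap H=1$. For $L'\subset L$ and a finite $L'$-set $A$, the projection $Z_+\wedge X(A)\to X(A)$ is an $(L'\times H)$-weak equivalence, since subgroups meeting $H$ non-trivially fix only the base points. Passing to $H$-orbits preserves equivariant weak equivalences of simplicial sets. So $(Z_+\wedge X)/H\to X/H$ is a level equivalence of $L$-spectra, and likewise for $X'$.

It remains to see that $(Z_+\wedge f)/H$ is an $L$-stable equivalence. By (S3) and induction over the skeleta, we may replace $Z$ by an orbit $(L\times H)/\Lambda$ with $\Lambda\cap H=1$. The map is then induced from the $\Lambda$-stable equivalence $f$ along the injection $\Lambda\to L$, and (S3) applies again.

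For the last statement, apply the first to $G_+\wedge f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
For $\phi\colon H\to G$ and a finite \emph{faithful} $H$-set $A$, consider the functor $Y\mapsto(\phi^*Y)(A)^H$. It is corepresented by $\phi_!\bm\Sigma(A,-)$, and it preserves filtered colimits and pushouts along levelwise injections. By \cite[Theorem~2.2]{DK84}, these functors create the weak equivalences and fibrations of a combinatorial simplicial model structure. Its cofibrations are levelwise injections, so it is left proper. Its weak equivalences, which we call \emph{strict}, are $G$-global weak equivalences by (S2).

Form the left Bousfield localization \cite[Chapter~4]{Hir03} at the maps $\phi_!\lambda_{A,B}$, with $A$ faithful and $B$ any finite $H$-set. These maps have cofibrant source and target, and they are $G$-global weak equivalences by (S1) and Lemma~\ref{lemma:quotient}. A functorial fibrant replacement $Y\to RY$ arises from the small object argument applied to two kinds of maps: the generating strict acyclic cofibrations, and the pushout products of $\partial\Delta^n\subset\Delta^n$ with the mapping cylinder inclusions of the $\phi_!\lambda_{A,B}$. By (S3), $Y\to RY$ is a $G$-global weak equivalence as well as a local equivalence. So it suffices to show that a $G$-global weak equivalence $f$ between fibrant objects is strict.

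Let $Y$ be fibrant. Then $Y'(A)=\Omega^H(\phi^*Y)(A\amalg H)$ defines a level fibrant $H$-$\Omega$-spectrum. The natural map $\phi^*Y\to Y'$ is an $H$-weak equivalence at every faithful $H$-set, hence an $H$-stable equivalence. Thus $f'$ is a stable equivalence between $H$-$\Omega$-spectra, hence a level equivalence, and $f$ is strict.

Finally, $\phi^*$ and the unit of the adjunction induce a natural map from $\Map(\Sph_\phi,Y)$ to the derived space of $H$-maps $\bm\Sigma(H,-)\wedge S^H\to\phi^*Y$. The latter is $\Omega^\infty F^\phi Y$ by way of $\lambda_{\varnothing,H}$. For fibrant $Y$, this map is modelled by the weak equivalence $(\Omega^H\phi^*Y(H))^H\to(\Omega^HY'(H))^H$.
\end{proof}

\section{Fixed points and free objects}\label{sec:free}
\subsection{The fixed points of $\bm K$-theory}
The following is a twisted form of results in \cite[Sections~3--4]{Sch22}.

\begin{prop}\label{prop:fixed}
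For $C\in\C$, the spectrum $\K C$ is connective, $\N(C^\phi)$ is naturally an object of $\CMon$, and there is a natural group completion
\[
\eta\colon\N(C^\phi)\to\Omega^\infty F^\phi\K C\simeq\Map(\Sph_\phi,\K C).
\]
Up to homotopy, $\eta$ sends an object $x$ to the map $\tilde x\colon\Sph_\phi\to\K C$ given by the assembly map $S^H\to\gamma C[\U_H](S^H)=\K C(H)$ at $x$.
\end{prop}
\begin{proof}
Put $X=\gamma C$, with $H$ acting through $\phi$. The inclusions of the summands give natural maps of $H$-spectra
\begin{equation}\label{eq:zigzag}
X[\omega^A](S^A)\longrightarrow X[\omega^A\amalg\U_H](S^A)\longleftarrow X[\U_H](S^A).
\end{equation}
If $A$ has a free orbit, there are equivariant injections in the opposite directions, and these induce $H$-homotopy inverses. So both maps are eventual equivalences, and $\phi^*\K C\simeq X[\U_H](\Sph)$.

Next, $X[\U_H]$ is special. In the permutative case this is Lemma~\ref{lemma:borel}. In the parsummable case, let $S$ be a finite $H$-set, and choose an equivariant injection $u\colon S\times\U_H\to\U_H$. Then $(x_s)_s\mapsto(u(s,-).x_s)_s$ is an equivariant endofunctor of $C[\U_H]^S$ with image in the full subcategory $C^{\boxtimes S}[\U_H]$. The maps $u(s,-)_\circ$ form an equivariant isomorphism from the identity to it. Hence the Segal map is an $H$-homotopy equivalence.

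Theorem~\ref{thm:shimakawa} now gives everything except the last statement. For this, take $A=H$ in \eqref{eq:zigzag}. The assembly map at $x$ represents $\tilde x$ on the left and $\eta(x)$ on the right. Its two images in the middle are induced by two equivariant injections $\U_H\to\U_H\amalg\U_H$, so they are $H$-homotopic.
\end{proof}

Group completion is a left adjoint from $\CMon$ to spectra, so we get:

\begin{cor}\label{cor:colimit}
Let $(C_e\to C)_{e\in E}$ be a cocone in $\C$ that each functor $\N(-)^\phi$ sends to a colimit in $\CMon$. Then $\hocolim_e\K C_e\to\K C$ is a $G$-global weak equivalence.\qed
\end{cor}

\subsection{The Barratt--Priddy--Quillen Theorem}
\begin{constr}
Fix $\phi\colon H\to G$. In the permutative case let $V=\U_H$. In the parsummable case let $V$ range over the filtered poset of finite $H$-subsets of $\U_H$ that contain a free orbit. In both cases $H$ acts freely on $\Inj(V,\omega)$, and we set
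\[
B_V=E\Inj(V,\omega)\times_HG\in\mathscr V,\qquad P_{V,n}=\free(B_V\times[n])\in\C.
\]
Here we divide by the action $(u,g).h=(uh,g\phi(h))$, and $\phi$ is suppressed from the notation.

In the permutative case, a map $P_{V,n}\to C$ is by definition an $n$-simplex of $\N(C^\phi)$. In the parsummable case, evaluation at $(\kappa_{\U_H}|_V,1)$ identifies these maps with the $n$-simplices whose objects are supported on $\kappa_{\U_H}(V)$; this uses that $u.x$ and $u_\circ$ depend only on $u|_{\supp x}$. A simplicial set is the homotopy colimit of its sets of simplices. So in both cases we obtain a natural equivalence of spaces
\begin{equation}\label{eq:corep}
\N(C^\phi)\simeq\colim_{V,\;[n]\in\Delta^{\mathrm{op}}}\C(P_{V,n},C).
\end{equation}
Let $x_V\in(P_{V,0})^\phi$ be the object corresponding to the identity.

We let $\A\subset\C$ be a small full subcategory consisting of the $P_{V,n}$ for all $\phi$, $V$, $n$, together with their finite coproducts, up to isomorphism.
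\end{constr}

\begin{prop}\label{prop:bpq}
\begin{enumerate}
\item For $a_1,\dots,a_r\in\A$, the map $\bigvee_k\K a_k\to\K(\coprod_ka_k)$ is a $G$-global weak equivalence.
\item The maps $\tilde x_V\colon\Sph_\phi\to\K P_{V,0}$ are $G$-global weak equivalences. So are all maps in the diagram $(V,[n])\mapsto\K P_{V,n}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $X\in\mathscr V$, without objects of empty support in the parsummable case. Let $\Sigma X$ be the $G$-spectrum with $\Sigma X(A)=\N\overline X[\omega^A]_+\wedge S^A$ for $A\ne\varnothing$ and $\Sigma X(\varnothing)=*$.

\emph{Step 1. The assembly map $\Sigma X\to\K\free X$ is a $G$-global weak equivalence.} We filter by word length, cf.\ \cite[Theorem~8.7]{Sch22} for $G=1$.

An object of $\free(X\times S)$ is a word of objects of $X$ with labels in $S$. Relabelling, and deleting the letters whose label goes to the base point, makes this a functor of $S_+$. Put $\Pi(S_+)=\N\overline{\free(X\times S)}$. In the parsummable case $\Pi\cong\gamma\free X$. In the permutative case, send a word to the system of its subwords with labels in the subsets $T\subset S$, with the shuffle isomorphisms. This is a map of $\Gamma$-$G$-categories $\free(X\times S)\to\Gamma(\free X)(S_+)$. It is a levelwise equivalence, because both sides map by equivalences to $(\free X)^S$. By Lemma~\ref{lemma:borel} we may therefore replace $\gamma\free X$ by $\Pi$.

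Let $\Pi_n\subset\Pi$ consist of the words of length at most $n$. Then $\Pi_1\langle\Sph\rangle=\Sigma X$, and
\[
(\Pi_n/\Pi_{n-1})\langle\Sph\rangle=Y_n/\Sigma_n,\qquad\text{where}\quad Y_n(A)=Z_n[\omega^A]_+\wedge(S^A)^{\wedge n}.
\]
Here $Z_n$ is $\N\Fun(E\M,E\Sigma_n\times X^n)$ or $\N(X^{\boxtimes n})$, and $\Sigma_n$ acts freely on it. By stability, (S3), and Lemma~\ref{lemma:quotient}, it suffices to show that $Y_n$ is $L$-stably trivial for $n\ge2$ and every homomorphism $L\to G\times\Sigma_n$.

The structure map $S^L\wedge Y_n(A)\to Y_n(L\amalg A)$ factors through the map induced by the diagonal $S^L\to(S^L)^{\wedge n}$. The diagonal realizes to the compactification of the inclusion $\mathbb R^L\subset(\mathbb R^L)^n$. The $L$-fixed subspaces have dimensions $1$ and $n$, so there is a fixed vector outside $\mathbb R^L$, and translating to infinity along it is an equivariant null-homotopy. Hence all na\"ive homotopy groups of $Y_n$ vanish, and (S2) completes Step~1.

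The functor $\Sigma$ preserves coproducts, which proves (1). Also $\Sigma(X\times[n])=\Sigma X\wedge\Delta^n_+$, and the restriction $P_{V',0}\to P_{V,0}$ for $V\subset V'$ sends $x_{V'}$ to $x_V$. So for (2) it remains to consider $\tilde x_V$, which factors through $\Sigma B_V$.

\emph{Step 2. The map $\Sph_\phi\to\Sigma B_V$ is a $G$-global weak equivalence.} Put $Z=\N\overline{E\Inj(V,\omega)}$. This is the nerve of an indiscrete category, on which $H$ acts freely through $V$, and $\N\overline{B_V}=Z\times_HG$. The object $x_V$ is the class of $(z,1)$ for a vertex $z\in Z[\U_H]$ fixed by the diagonal action. Our map is thus $\phi_!f$, where $f$ is the first map in
\[
\bm\Sigma(H,-)\wedge S^H\xrightarrow{\ f\ }Z[\omega^\bullet]_+\wedge S^\bullet\xrightarrow{\ \mathrm{pr}\ }\Sph
\]
and is adjoint to $z\wedge-$. The composite is $\lambda_{\varnothing,H}$, an $H$-global weak equivalence by (S1).

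Now restrict along $L\to H$, and let $A$ be a finite $L$-set with a free orbit. Then $Z[\omega^A]$ has an $L$-fixed vertex. In the parsummable case this is an equivariant injection $V\to\omega^A$. In the permutative case it is an equivariant map from the free $L$-set $\Inj(\omega^A,\omega)$ to $\Inj(V,\omega)$. Being indiscrete, $Z[\omega^A]$ is then $L$-contractible, so $\mathrm{pr}$ is an eventual equivalence of $L$-spectra. Hence $f$ is an $H$-global weak equivalence between free $H$-spectra, and Lemma~\ref{lemma:quotient} applies.
\end{proof}

\section{Homotopy colimits}\label{sec:hocolim}
Let $\cat{Cat}_{/\A}$ be the $1$-category of small categories $E$ equipped with a functor $E\to\A$, $e\mapsto a_e$.

\begin{thm}\label{thm:hocolim}
There is a functor $\T\colon\cat{Cat}_{/\A}\to\C$ and a natural zig-zag of $G$-global weak equivalences
\[
\hocolim_{e\in E}\K a_e\simeq\K\T(E).
\]
Every cocone $(a_e\to C)_{e\in E}$ in $\C$ induces a map $\T(E)\to C$, naturally in $E$ and $C$, and the zig-zag then lies over $\K C$.
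\end{thm}

\begin{constr}
Let $I\in\cat{Cat}_{/\A}$, and let $J=\Fam(I)$ be its free finite coproduct completion. An object of $J$ is a family $j=(i_s)_{s\in S}$ of objects of $I$. We require $S=\{1,\dots,n\}$ with $n\ge0$ in the permutative case, and $S\subset\omega$ finite in the parsummable case. A morphism to $(i'_t)_{t\in S'}$ is a map $f\colon S\to S'$ together with morphisms $i_s\to i'_{f(s)}$. We identify $I$ with the families indexed by $\{1\}$.

In the permutative case, $J$ is permutative under concatenation. In the parsummable case, $u\in\M$ acts by reindexing along $S\cong u(S)$, with the evident isomorphism $u_\circ\colon j\to u.j$, and $J$ is parsummable under union. In both cases the sum is a coproduct, and we let $G$ act trivially.

Choosing a coproduct for each finite family in $\A$, we extend $I\to\A$ to a functor
\[
D\colon J\to\A,\qquad D(j)=\textstyle\coprod_{s\in S}a_{i_s}.
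\]
Let $T(I)=\int_JD$ be its Grothendieck construction. The objects are pairs $(j,x)$ with $x\in D(j)$, and the morphisms are pairs $(f\colon j\to j',\ f_*x\to x')$. We make $T(I)$ an object of $\C$. The group $G$ acts on the second component. Writing $+$ also for tensor products, and $\iota,\iota'$ for the coproduct inclusions in $J$, we set
\[
(j,x)+(j',x')=(j+j',\ \iota_*x+\iota'_*x'),
\]
and likewise on morphisms. The unit is $(\varnothing,0)$. In the permutative case, the symmetry is given by the symmetries of the two components. In the parsummable case we set $u.(j,x)=(u.j,(u_\circ)_*(u.x))$, with structure isomorphism given by those of the two components. Then $(j,x)$ has support $S\cup\supp(x)$, so the sum of disjointly supported objects is defined. The axioms follow from those of $J$ and the $D(j)$, because every $f_*$ is a morphism in $\C$.

This is functorial in $I$. A cocone $(a_i\to C)$ extends uniquely to a cocone $(c_j\colon D(j)\to C)$, and $(j,x)\mapsto c_j(x)$ is a morphism $T(I)\to C$ in $\C$.
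\end{constr}

\begin{lemma}\label{lemma:key}
Assume that every isomorphism in $I$ is an identity. Then there is an equivalence of spaces
\[
\colim_{j\in J}\N(D(j)^\phi)\simeq\N(T(I)^\phi),
\]
natural in $I$ and compatible with the maps to $\N(C^\phi)$ induced by a cocone.
\end{lemma}
\begin{proof}
First, $J$ has quotients by $H$-actions. Indeed, an action on $(i_s)_{s\in S}$ consists of an action on $S$ and isomorphisms $i_s\to i_{hs}$. These are identities, so the quotient is the induced family indexed by $S/H$.

Next we define a full subcategory $J_0\subset J^\phi$ that is equivalent to $J$. In the permutative case, $J^\phi=\Fun(E\M/H,J)$ with $E\M/H\simeq BH$, and $J_0$ consists of the constant functors. In the parsummable case, the maps $h_\circ$ define an $H$-action on each object of $J^\phi$, and the morphisms of $J^\phi$ are the equivariant ones. Here $J_0$ consists of the families indexed by sets of $H$-fixed elements of $\omega\cong\U_H$; there are infinitely many such elements. In both cases, $J^\phi$ embeds fully faithfully into the category of $H$-objects in $J$, and the objects of $J_0$ have trivial action. So taking quotients is left adjoint to the inclusion $J_0\subset J^\phi$.

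The projection $T(I)\to J$ is a split opfibration, and the group actions preserve the splitting. Hence $T(I)^\phi\to J^\phi$ is an opfibration as well. By inspection, the preimage of $J_0$ is $\int_{J_0}D^\phi$. The preimage of a reflective subcategory under an opfibration is reflective: the reflection is given by pushing forward along the unit. Thus the inclusion $\int_{J_0}D^\phi\subset T(I)^\phi$ has a left adjoint, and it induces a weak equivalence on nerves.

Finally, Thomason's homotopy colimit theorem \cite[Theorem~1.2]{Tho79} identifies the nerve of a Grothendieck construction naturally with the homotopy colimit of the nerves. This gives natural weak equivalences
\[
\hocolim_J\N D^\phi\longleftarrow\hocolim_{J_0}\N D^\phi\longrightarrow\N{\textstyle\int_{J_0}}D^\phi\longrightarrow\N(T(I)^\phi),
\]
all compatible with cocones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hocolim}]
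Let $I$ be the category of simplices of $\N E$. It maps to $E$, and so to $\A$, by the last vertex functor, and its only isomorphisms are identities. We set $\T(E)=T(I)$.

For $j=(i_s)_{s\in S}$ in $J=\Fam(I)$, consider the comma category $I_{/j}=\coprod_sI_{/i_s}$. It is functorial in $j$, its only isomorphisms are identities, and $\Fam(I_{/j})=J_{/j}$. The tautological cocone and the projection induce maps $D(j)\leftarrow T(I_{/j})\to T(I)$. We obtain a natural zig-zag, compatible with cocones:
\begin{multline*}
\hocolim_{e\in E}\K a_e\xleftarrow{\ (a)\ }\hocolim_{i\in I}\K a_i\xrightarrow{\ (b)\ }\hocolim_{j\in J}\K D(j)\\
\xleftarrow{\ (c)\ }\hocolim_{j\in J}\K T(I_{/j})\xrightarrow{\ (d)\ }\K T(I).
\end{multline*}
We check that all four maps are $G$-global weak equivalences.

$(a)$ The last vertex functor is homotopy cofinal \cite[Propositions~7.3.15 and~7.1.10]{Cis19}.

$(b)$ We have $\hocolim_{I_{/j}}\K a_i\simeq\bigvee_s\K a_{i_s}\simeq\K D(j)$ by Proposition~\ref{prop:bpq}(1). So $\K D$ is the homotopy left Kan extension of its restriction to $I$.

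$(c)$ The category $J_{/j}$ has a terminal object, so $\N(T(I_{/j})^\phi)\to\N(D(j)^\phi)$ is an equivalence by Lemma~\ref{lemma:key}. Now apply Corollary~\ref{cor:colimit} to a diagram with one object.

$(d)$ By Lemma~\ref{lemma:key}, the map of spaces $\colim_j\N(T(I_{/j})^\phi)\to\N(T(I)^\phi)$ is the canonical equivalence
\[
\colim_{j\in J}\ \colim_{J_{/j}}\N D^\phi\longrightarrow\colim_J\N D^\phi.
\]
As $J$ has finite coproducts, it is sifted, so this is also a colimit in $\CMon$. Corollary~\ref{cor:colimit} finishes the proof.
\end{proof}

\section{$K$-theory as a quasi-localization}\label{sec:proof}
\subsection{Resolutions by free objects}
Fix cofibrant and fibrant replacement functors $Q$ and $R$ for the model structure of Proposition~\ref{prop:model}.

\begin{constr}
For a fibrant $G$-spectrum $Y$, let $E_Y$ be the category of elements of the presheaf $\maps(Q\K(-),Y)_\bullet$ on $\A\times\Delta$, with its projection to $\A$. Its objects are triples
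\[
e=\big(a,\ [n],\ Q\K a\wedge\Delta^n_+\to Y\big).
\]
Put $K_e=Q\K a\wedge\Delta^n_+$. We have natural weak equivalences $K_e\to\K a_e$ and a natural map
\[
\epsilon_Y\colon\hocolim_{e\in E_Y}K_e\to Y.
\]
\end{constr}

\begin{thm}\label{thm:resolution}
\begin{enumerate}
\item For $C\in\C$, the map $\hocolim_{\A_{/C}}\K a\to\K C$ is a $G$-global weak equivalence.
\item For fibrant $Y$, the source of $\epsilon_Y$ is connective, and $\Omega^\infty F^\phi\epsilon_Y$ is an equivalence for all $\phi$.
\end{enumerate}
\end{thm}

Both parts rely on the following computation.

\begin{lemma}\label{lemma:weight}
Let $E\in\cat{Cat}_{/\A}$, and assume that the presheaf of spaces $W(b)=\colim_{e\in E}\A(b,a_e)$ sends finite coproducts in $\A$ to products. Then the colimit of the $\N(a_e^\phi)$ in $\CMon$ is also their colimit in spaces, and
\[
\colim_{e\in E}\N(a_e^\phi)\simeq\colim_{V,[n]}W(P_{V,n}).
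\]
\end{lemma}
\begin{proof}
For functors $Z,Z'$ from $\A$ to spaces, consider the comparison map
\[
\colim_E(Z\times Z')\to\colim_EZ\times\colim_EZ'.
\]
By assumption it is an equivalence if $Z$ and $Z'$ are corepresentable. Both sides preserve colimits in each variable, so it is always an equivalence. Similarly, $\colim_E*$ is the value of $W$ at the initial object, hence contractible. Thus $\colim_E$ preserves finite products. So the levelwise colimit of our special $\Gamma$-spaces is special, which is the first claim. The formula follows from \eqref{eq:corep} by interchanging colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
For any presheaf of sets $X$ on a small category $\mathscr B$, the map
\begin{equation}\label{eq:coyoneda}
\hocolim_{b'\in\mathscr B_{/X}}\mathscr B(b,b')\to X(b)
\end{equation}
is a weak equivalence, because each fiber is the nerve of a category with an initial object.

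(1) For $E=\A_{/C}$, this shows that $W=\C(-,C)$. By Lemma~\ref{lemma:weight} and \eqref{eq:corep}, the tautological cocone exhibits $\N(C^\phi)$ as the colimit of the $\N(a^\phi)$ in $\CMon$. Now apply Corollary~\ref{cor:colimit}.

(2) The source is connective by Proposition~\ref{prop:fixed}. Let $E=E_Y$. The maps $\K a_e\leftarrow K_e\to Y$ form a cocone in $\GSp^\infty$, which induces a natural map
\begin{equation}\label{eq:weight}
W(b)=\colim_{e\in E}\A(b,a_e)\longrightarrow\Map(\K b,Y).
\end{equation}
It is modelled by $\hocolim_E(\A(b,a)\times\Delta^n)\to\maps(Q\K b,Y)$. This is a weak equivalence, as we see by applying \eqref{eq:coyoneda} to $\mathscr B=\A\times\Delta$ at each of the objects $(b,[k])$ and taking diagonals. By Proposition~\ref{prop:bpq}(1), $W$ therefore satisfies the assumption of Lemma~\ref{lemma:weight}.

Now consider the following maps in $\CMon$:
\[
M=\colim_{e\in E}\N(a_e^\phi)\xrightarrow{\ \alpha\ }\Omega^\infty F^\phi\Big(\hocolim_{e\in E}K_e\Big)\xrightarrow{\ \beta\ }\Omega^\infty F^\phi Y.
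\]
Here $\beta$ is induced by $\epsilon_Y$, while $\alpha$ is induced by the maps $\eta$ and is a group completion by Proposition~\ref{prop:fixed}. It suffices to show that $\beta\alpha$ is an equivalence. Indeed, $M$ is then grouplike, so $\alpha$ is an equivalence, and hence so is $\beta$.

By Lemma~\ref{lemma:weight} and \eqref{eq:weight}, the underlying space of $M$ is
\[
\colim_{V,[n]}\Map(\K P_{V,n},Y).
\]
The indexing category is weakly contractible, and all transition maps are equivalences by Proposition~\ref{prop:bpq}(2). So the structure map $\Map(\K P_{V,0},Y)\simeq W(P_{V,0})\to M$ is an equivalence for any $V$. Its composite with $\beta\alpha$ is induced by the cocone and the transformation
\[
\A(P_{V,0},-)\longrightarrow\N(-)^\phi\xrightarrow{\ \eta\ }\Map(\Sph_\phi,\K(-)).
\]
This sends the identity to $\tilde x_V$, so by the Yoneda Lemma it is $g\mapsto\K(g)\circ\tilde x_V$. The composite in question is therefore
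\[
\tilde x_V^*\colon\Map(\K P_{V,0},Y)\to\Map(\Sph_\phi,Y),
\]
which is an equivalence by Proposition~\ref{prop:bpq}(2).
\end{proof}

\subsection{The inverse functor}
We define
\[
\mathbf L\colon\GSp\to\C,\qquad\mathbf LY=\T(E_{RY}).
\]

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Remark~\ref{rk:strictification}, it suffices to treat the permutative and the parsummable case. Theorem~\ref{thm:hocolim} provides a natural zig-zag
\begin{equation}\label{eq:counit}
\K\mathbf LY\simeq\hocolim_{e\in E_{RY}}\K a_e\xleftarrow{\ \sim\ }\hocolim_{e\in E_{RY}}K_e\xrightarrow{\ \epsilon_{RY}\ }RY\xleftarrow{\ \sim\ }Y.
\end{equation}
By Theorem~\ref{thm:resolution}(2), it exhibits each $F^\phi\K\mathbf LY$ as the connective cover of $F^\phi Y$. Hence $\mathbf L$ is homotopical, and for connective $Y$ the zig-zag consists of $G$-global weak equivalences between connective spectra.

For $C\in\C$, we have a natural functor $\A_{/C}\to E_{R\K C}$ over $\A$. It sends $a\to C$ to the triple consisting of $a$, $[0]$, and the composite $Q\K a\to\K a\to\K C\to R\K C$. Together with the tautological cocone, this gives natural maps
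\begin{equation}\label{eq:unit}
C\longleftarrow\T(\A_{/C})\longrightarrow\T(E_{R\K C})=\mathbf L\K C.
\end{equation}
The left map is inverted by $\K$ according to Theorems~\ref{thm:hocolim} and~\ref{thm:resolution}(1). By Theorem~\ref{thm:hocolim}, the image of the right map under $\K$ is equivalent to the first map in
\[
\hocolim_{\A_{/C}}Q\K a\longrightarrow\hocolim_{e\in E_{R\K C}}K_e\xrightarrow{\ \epsilon\ }R\K C.
\]
The composite and $\epsilon$ are weak equivalences by the two parts of Theorem~\ref{thm:resolution}, so the first map is one as well. Thus $\mathbf L$ is homotopy inverse to $\K$.
\end{proof}

\begin{rk}
Since $\mathbf L$ is homotopical on all $G$-spectra, it descends to $\GSp^\infty$. By \eqref{eq:counit} and \eqref{eq:unit}, its restriction to the full subcategory of connective objects is inverse to $\K$. So in Theorem~\ref{thm:A} it does not matter whether we pass to connective objects before or after localizing.
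\end{rk}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
As in \cite[Section~4.1]{Len25}, Shimakawa's functor is given by $C\mapsto\N\Fun(EG,\Gamma C)(\Sph)$. It is naturally $G$-stably equivalent to $\K$: use \eqref{eq:zigzag} for $\phi=\mathrm{id}_G$, and then restrict along the equivariant equivalence $EG\to E\Inj(\U_G,\omega)$ given by any orbit.

Now view $\K$ as a functor to the $G$-equivariantly connective spectra, and take as weak equivalences the $G$-stable equivalences and their preimages. If $Y$ is $G$-equivariantly connective, then $\epsilon_{RY}$ is a $G$-stable equivalence, by Theorem~\ref{thm:resolution}(2) applied to the inclusions of subgroups. So \eqref{eq:counit} and \eqref{eq:unit} show that $\mathbf L$ is homotopical and homotopy inverse to $\K$ for these weak equivalences too. Remark~\ref{rk:strictification} extends the conclusion from $\GPerm$ to $\GSym$.
\end{proof}

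\end{document}
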